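\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts}
\usepackage{mathtools}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}

\title[The Hoffmann-J{\o}rgensen inequality in Orlicz spaces]{An elementary proof of the characterization of the Hoffmann-J{\o}rgensen inequality in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Adamczak and Kutek describing the Orlicz functions for which the Hoffmann-J{\o}rgensen inequality holds in every Banach space. Isoperimetry, symmetrization and the analysis of order statistics are replaced by two Chernoff bounds.

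The same argument determines the best constant up to a universal factor. In particular, for $L_p$ it gives the optimal order $p/\ln p$, found by Talagrand.
\end{abstract}

\maketitle

\section{Introduction}

A classical result of Hoffmann-J{\o}rgensen \cite{HJ} says that the $p$-th moment of a sum of independent random vectors is controlled by its first moment and the $p$-th moment of the largest summand. It is the case $\Psi(x)=x^p$ of the inequality
\begin{equation}\label{eq:main}
\Big\|\sum_{i=1}^N X_i\Big\|_\Psi\le D\Big(\Big\|\sum_{i=1}^N X_i\Big\|_1+\Big\|\max_{i\le N}\|X_i\|\Big\|_\Psi\Big).
\end{equation}
Here $X_1,\ldots,X_N$ are independent and take values in a Banach space $(F,\|\cdot\|)$. The function $\Psi\colon[0,\infty)\to[0,\infty)$ is an \emph{Orlicz function} (convex, strictly increasing and vanishing at zero), and
\[
\|X\|_\Psi=\inf\{a>0\colon \E\Psi(\|X\|/a)\le1\},\qquad \|X\|_1=\E\|X\|.
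\]
The constant $D$ may depend on $\Psi$ alone.

Using an isoperimetric inequality for product measures, Talagrand \cite{T} showed that for $\Psi(x)=x^p$ the best $D$ has order $p/\ln p$ as $p\to\infty$. For Rosenthal's inequality on the real line this order had been found by Johnson, Schechtman and Zinn \cite{JSZ}. Talagrand also proved \eqref{eq:main} for functions growing like $\exp(x^\alpha)$ with $0<\alpha\le1$, and Chamakh, Gobet and Liu \cite{CGL} later treated the growth $\exp(\ln^\beta(1+x))$. The general problem was settled by Adamczak and Kutek \cite{AK}, who found a necessary and sufficient condition on $\Psi$ (Theorem \ref{thm:AK} below).

The hard part of their theorem is sufficiency, and the only proof of it that we know is the original one. After symmetrization, it combines Talagrand's approximation by $q$ points, convex concentration and Khintchine's inequality to reduce the problem to the sum of the $k$ largest among the $\|X_i\|$, with $q$ and $k$ tuned to $\Psi$ and to the level of the tail. This sum is then estimated by discretizing the order statistics and taking a union bound over their possible profiles.

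In this note we give a proof which needs none of these steps. Beyond the inequalities of Markov and Jensen, it uses only Doob's maximal inequality. The main observation (Lemma \ref{le:key}) is that the condition of Adamczak and Kutek, suitably written, is a pointwise bound on $e^{\lambda x}-1$. This is exactly the quantity which governs the Laplace transform of a variable of compound Poisson type, and the norm of the sum is controlled by two such variables: the number of oscillations of the partial sums, and the total size of the large summands.

The probabilistic ingredients come from earlier work, although we prove all that we need. Cutting the partial sums at successive stopping times goes back to Kahane and to Hoffmann-J{\o}rgensen \cite{HJ}. That this leads to Poisson-type tails was shown by Klass and Nowicki \cite{KN1,KN2}; our Lemma \ref{le:Poisson} is a generating function version of their comparison with the Poisson law in \cite{KN2}. Hitczenko and Montgomery-Smith \cite{HM} applied this method to moments and rearrangement invariant norms, and obtained the order $p/\ln p$ without isoperimetry. Truncating at a level which depends on the deviation and then applying a Chernoff bound is the method of Fuk and Nagaev \cite{FN}; see \cite{BMP} for a version with general tails. For necessity we use the test variables of \cite{AK} and merely keep track of the constants.

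Section \ref{sec:notation} fixes the notation. In Section \ref{sec:results} we state the characterization and its quantitative form, and discuss two examples. The proofs occupy Section \ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:notation}

As in \cite{AK}, all random vectors are Radon, that is, Borel measurable with values in a separable subspace of $F$. Given $X_1,\ldots,X_N$, we write
\[
S_n=\sum_{i=1}^nX_i,\qquad S=S_N,\qquad M=\max_{i\le N}\|X_i\|.
\]
If the $X_i$ are independent, integrable and centered, then $(\|S_n\|)_{n\le N}$ is a nonnegative submartingale, so Doob's maximal inequality gives
\begin{equation}\label{eq:Doob}
\p\Big(\max_{n\le N}\|S_n\|>a\Big)\le \frac{\E\|S\|}{a},\qquad a>0.
\end{equation}

An Orlicz function $\Psi$ is a continuous bijection of $[0,\infty)$, and we put $\psi=\ln(1+\Psi)$. For $a>0$, the bound $\|X\|_\Psi\le a$ is equivalent to $\E\Psi(\|X\|/a)\le1$. By convexity, if $\E\Psi(\|X\|/a)\le c$ with $c\ge1$, then $\|X\|_\Psi\le ca$.

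We call $\Psi$ \emph{normalized} if $\Psi(1)=1$. In that case $\Psi(v)\ge v$ for $v\ge1$, and Jensen's inequality gives $\|X\|_1\le\|X\|_\Psi$, with equality for deterministic $X$.

\section{Main results}\label{sec:results}

\subsection{The characterization and its quantitative form}

The condition introduced in \cite{AK} requires that, for some $K>0$,
\begin{equation}\label{eq:HJ}\tag{HJ}
\psi(su)\le K\big(s\ln(1+s)+s\psi(u)\big)\qquad\text{for all } s,u\ge K.
\end{equation}

\begin{theorem}[Adamczak--Kutek]\label{thm:AK}
For an Orlicz function $\Psi$ the following are equivalent.
\begin{itemize}
\item[(a)] For some $D<\infty$, the inequality \eqref{eq:main} holds for all finite sequences of i.i.d., symmetric, bounded, real random variables.
\item[(b)] $\Psi$ satisfies \eqref{eq:HJ}.
\item[(c)] For some $D<\infty$ depending only on $\Psi$, the inequality \eqref{eq:main} holds for all Banach spaces $F$ and all finite sequences of independent $F$-valued Radon random variables.
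\end{itemize}
\end{theorem}

We will work with another form of \eqref{eq:HJ}. For $L\ge1$ consider the condition
\begin{equation}\label{eq:HJL}\tag{$\mathrm{HJ}_L$}
\psi(su)\le Ls\big(\ln(Ls)+\psi(u)\big)\qquad\text{for all } s\ge1,\ u\ge0.
\end{equation}

\begin{remark}\label{re:equivalence}
The condition \eqref{eq:HJ} holds if and only if \eqref{eq:HJL} holds for some $L\ge1$. Indeed, in \eqref{eq:HJ} we may assume $K\ge1$. Given $s\ge1$ and $u\ge0$, we apply it to $Ks$ and $\max(u,K)$ and get
\[
\psi(su)\le K^2s\big(\ln(2Ks)+\psi(K)+\psi(u)\big),
\]
so $L=2K^2e^{\psi(K)}$ will do. Conversely, $Ls\le(1+s)^L$, so \eqref{eq:HJL} implies \eqref{eq:HJ} with $K=L^2$.
\end{remark}

Theorem \ref{thm:AK} will follow from the next statement, which shows that the least admissible $D$ and $L$ agree up to universal factors.

\begin{theorem}\label{thm:quantitative}
Let $\Psi$ be a normalized Orlicz function.
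\begin{itemize}
\item[(i)] If \eqref{eq:main} holds with a constant $D$ for all finite sequences of i.i.d., symmetric, bounded, real random variables, then \eqref{eq:HJL} holds with $L=8D$.
\item[(ii)] If \eqref{eq:HJL} holds, then \eqref{eq:main} holds with $D=361L$ for all finite sequences of independent Radon random variables in any Banach space.
\end{itemize}
\end{theorem}

For real variables a related result is due to Astashkin and Sukochev \cite{AS}. They identify the best constants in Rosenthal-type inequalities, up to universal factors, with the norm of the Kruglov (compound Poisson) operator.

\subsection{Examples}

If $\psi$ is concave, then $\psi(su)\le s\psi(u)$ for $s\ge1$, so \eqref{eq:HJL} holds with $L=1$. This covers $\Psi(x)=e^x-1$.

Next, let $\Psi(x)=x^p$ with $p\ge1$, and define $L>1$ by $L\ln L=p$. For $s\ge1$ and $u\ge0$,
\[
\psi(su)\le p\ln s+\psi(u)\le Ls\ln L+\psi(u),
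\]
so \eqref{eq:HJL} holds. Since $1+p=1+L\ln L\le L^2$, we have $L=p/\ln L\le2p/\ln(1+p)$. On the other hand, taking $s=2$ and $u=1$ shows that every admissible $L$ satisfies $p\ln2\le2L\ln(4L)$. By Theorem \ref{thm:quantitative}, the best constant in $L_p$ therefore has order $p/\ln(1+p)$. As pointed out in \cite[Section 3.2]{AK}, this order cannot be read off from \eqref{eq:HJ} in its original form.

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary lemmas}

In the proof of sufficiency, the growth condition enters only through the following lemma.

\begin{lemma}\label{le:key}
Assume \eqref{eq:HJL}. Let $t>0$ and $\lambda=\psi(t)/(Lt)$. Then
\[
e^{\lambda x}-1\le\psi(t)\,e^{\psi(x)}\qquad\text{for } 0<x\le t.
\]
\end{lemma}

\begin{proof}
For $s=t/x$ and $u=x$, the condition \eqref{eq:HJL} reads $\lambda x\le\ln(Lt/x)+\psi(x)$. Hence
\[
e^{\lambda x}-1\le\lambda x\,e^{\lambda x}\le\lambda Lt\,e^{\psi(x)}=\psi(t)\,e^{\psi(x)}.\qedhere
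\]
\end{proof}

Call an interval of integers $I\subset\{1,\ldots,N\}$ \emph{large} if $\|\sum_{i\in I}X_i\|>1$. Let $\nu$ be the maximal number of pairwise disjoint large intervals. The next bound holds pointwise.

\begin{lemma}\label{le:path}
We have $\|S\|\le1+2\nu+\sum_{i=1}^N\|X_i\|\ind{\|X_i\|>1}$.
\end{lemma}

\begin{proof}
Remove from $\{1,\ldots,N\}$ its shortest large initial segment, and repeat this with what remains for as long as possible. At most $\nu$ segments are removed, and the sum over the final, possibly empty, remainder has norm at most $1$. A removed segment stops being large when its last element $i$ is deleted. The sum over this segment thus has norm at most $1+\|X_i\|\le2+\|X_i\|\ind{\|X_i\|>1}$. The triangle inequality completes the proof.
\end{proof}

The last lemma bounds the generating function of $\nu$ by that of the Poisson variable with the same mass at zero (cf.\ \cite{KN2}).

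\begin{lemma}\label{le:Poisson}
If $X_1,\ldots,X_N$ are independent and $q=\p(\nu=0)>0$, then $\E z^\nu\le q^{1-z}$ for all $z\ge1$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $\tau$ be the smallest right endpoint of a large interval, with $\tau=\infty$ if $\nu=0$. Put $q_j=\p(\tau>j)$, so that $1=q_0\ge\ldots\ge q_N=q$. For $1\le j\le N$, let $\nu_j$ be the maximal number of disjoint large intervals in $\{j+1,\ldots,N\}$.

The events $\{\tau=j\}$ and $\{\tau>j\}$ are determined by $X_1,\ldots,X_j$, so they are independent of $\nu_j$. As $\nu=0$ implies both $\tau>j$ and $\nu_j=0$, we get $q\le q_j\,\p(\nu_j=0)$. The induction hypothesis then gives
\[
\E z^{\nu_j}\le\p(\nu_j=0)^{1-z}\le q^{1-z}q_j^{z-1}.
\]
On $\{\tau=j\}$, every large interval meeting $\{1,\ldots,j\}$ contains $j$, and so $\nu\le1+\nu_j$. Therefore
\[
\E z^\nu\le q+q^{1-z}\sum_{j=1}^N(q_{j-1}-q_j)\,zq_j^{z-1}
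\le q+q^{1-z}\int_q^1zx^{z-1}\,dx=q^{1-z}.\qedhere
\]
\end{proof}

\subsection{Proof of the main results}

We treat necessity first.

\begin{proof}[Proof of Theorem \ref{thm:quantitative} (i)]
Testing \eqref{eq:main} on a single random sign shows that $2D\ge1$. Fix $s\ge1$ and $u\ge0$, and put $N=\lceil2Ds\rceil\le4Ds$ and $v=\max(u,1)$. Note that $1\le v\le\Psi(v)\le e^{\psi(u)}$.

Let $X_1,\ldots,X_N$ be i.i.d., equal to each of $v$ and $-v$ with probability $(2N\Psi(v))^{-1}$, and to $0$ otherwise. Then
\[
\E\Psi(M)\le N\,\E\Psi(|X_1|)=1,\qquad \E|S|\le v/\Psi(v)\le1,
\]
so \eqref{eq:main} gives $\E\Psi(|S|/(2D))\le1$. With probability $2(2N\Psi(v))^{-N}$ we have $|S|=Nv\ge2Dsu$. It follows that
\[
e^{\psi(su)}=1+\Psi(su)\le1+\tfrac12(2N\Psi(v))^N\le(2N\Psi(v))^N.
\]
Thus $\psi(su)\le N(\ln(2N)+\psi(u))$, which implies \eqref{eq:HJL} with $L=8D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quantitative} (ii)]
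Suppose first that the $X_i$ are centered, $\|S\|_1\le1/4$ and $\|M\|_\Psi\le1$. If $\max_n\|S_n\|\le1/2$, then no interval is large, and in particular no singleton is. So by \eqref{eq:Doob},
\begin{equation}\label{eq:half}
\p(M\le1)\ge\p(\nu=0)\ge1/2.
\end{equation}
The events $A_i=\{\|X_i\|>1\}\cap\{\|X_j\|\le1\text{ for all }j\ne i\}$ are disjoint, and $M=\|X_i\|$ on $A_i$. By independence and \eqref{eq:half},
\begin{equation}\label{eq:sum}
\sum_{i=1}^N\E e^{\psi(\|X_i\|)}\ind{\|X_i\|>1}\le2\sum_{i=1}^N\E e^{\psi(\|X_i\|)}\mathbf 1_{A_i}\le2\,\E e^{\psi(M)}\le4.
\end{equation}

Fix $t\ge1$ and set
\[
\lambda=\frac{\psi(t)}{Lt},\qquad T=\sum_{i=1}^N\|X_i\|\ind{1<\|X_i\|\le t}.
\]
Independence, Lemma \ref{le:key} and \eqref{eq:sum}, together with $1+y\le e^y$, give
\[
\E e^{\lambda T}=\prod_{i=1}^N\Big(1+\E\big(e^{\lambda\|X_i\|}-1\big)\ind{1<\|X_i\|\le t}\Big)\le e^{4\psi(t)}.
\]
Lemma \ref{le:key} with $x=1$ says that $e^\lambda-1\le2\psi(t)$, so Lemma \ref{le:Poisson} and \eqref{eq:half} give
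\[
\E e^{\lambda\nu}\le2^{e^\lambda-1}\le e^{2\psi(t)}.
\]
Since $\lambda Lt=\psi(t)$, Markov's inequality shows that each of the events $\{T>6Lt\}$ and $\{\nu>4Lt\}$ has probability at most $e^{-2\psi(t)}$. If neither occurs and $M\le t$, then $\|S\|\le1+2\nu+T\le15Lt$ by Lemma \ref{le:path}. Hence
\[
\p(\|S\|>15Lt)\le\p(M>t)+\frac{2}{(1+\Psi(t))^2},\qquad t\ge1.
\]
Taking $t=\Psi^{-1}(y)$ and integrating over $y\ge1$, we obtain
\[
\E\Psi\Big(\frac{\|S\|}{15L}\Big)\le1+\int_1^\infty\Big(\p(\Psi(M)>y)+\frac2{(1+y)^2}\Big)dy\le3,
\]
and so $\|S\|_\Psi\le45L$. By homogeneity, all independent centered sequences satisfy
\begin{equation}\label{eq:centered}
\|S\|_\Psi\le45L\max\big(4\|S\|_1,\|M\|_\Psi\big).
\end{equation}

In the general case we may assume that $\|M\|_\Psi<\infty$, so that the $X_i$ are integrable. We have $\|S-\E S\|_1\le2\|S\|_1$ and $\max_i\|X_i-\E X_i\|\le M+\E M$, where $\|M+\E M\|_\Psi\le2\|M\|_\Psi$. Applying \eqref{eq:centered} to the variables $X_i-\E X_i$, we conclude that
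\[
\|S\|_\Psi\le\|\E S\|+45L\max\big(8\|S\|_1,2\|M\|_\Psi\big)\le361L\big(\|S\|_1+\|M\|_\Psi\big).\qedhere
\]
\end{proof}

It remains to remove the normalization.

\begin{proof}[Proof of Theorem \ref{thm:AK}]
Let $a=\Psi^{-1}(1)$. The function $\widetilde\Psi(x)=\Psi(ax)$ is normalized and $\|\cdot\|_{\widetilde\Psi}=a\|\cdot\|_\Psi$. Passing between $\Psi$ and $\widetilde\Psi$ thus changes the constant in \eqref{eq:main} by a factor of at most $\max(a,1/a)$. It does not affect \eqref{eq:HJL}, in which $u$ ranges over all of $[0,\infty)$. The implications (a)$\Rightarrow$(b) and (b)$\Rightarrow$(c) now follow from Remark \ref{re:equivalence} and Theorem \ref{thm:quantitative} applied to $\widetilde\Psi$. Finally, (a) is a special case of (c).
\end{proof}

\end{document}
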